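\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bX}{\mathbf X}

\begin{document}

\title{Polynomial rings over $v$-coherent domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} A domain is $v$-coherent if the inverse of each nonzero finitely generated ideal is a divisorial ideal of finite type. Coherent domains and Mori domains have this property. We construct a one-dimensional local coherent domain $R$ such that $R[X]$ has two principal ideals whose intersection is not of finite type. Thus a polynomial ring over a coherent domain need not be $v$-coherent, quasi-coherent, or a finite conductor domain, which answers questions of Glaz and of Gabelli, Houston, and Lucas. For each $n\ge 0$ we also construct a one-dimensional local domain whose polynomial ring is Mori in $n$ variables but is not $v$-coherent in $n+1$ variables. Finally, we extend the known ascent theorem for integrally closed $v$-coherent domains, and we show that it fails for seminormal domains.
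\end{abstract}

\maketitle

\section*{Introduction}

There is no Hilbert basis theorem for coherent rings: Soublin \cite{so} found a coherent ring $R$ for which $R[X]$ is not coherent, and Alfonsi \cite{al} refined the example to a domain. Nevertheless, if $R$ is an integrally closed coherent domain, then finite intersections of principal ideals of $R[X]$ are finitely generated \cite{gl2}, and for many purposes in multiplicative ideal theory this is all that one needs. Our aim is to decide whether such weak forms of coherence hold in $R[X]$ when $R$ is not integrally closed.

Let $R$ be a domain with quotient field $K$. For subsets $I,J$ of $K$, put $(J:I)=\{x\in K\mid xI\subseteq J\}$, and for a nonzero fractional ideal $I$, put $I^{-1}=(R:I)$ and $I^v=(I^{-1})^{-1}$. Then $I$ is \emph{divisorial} if $I=I^v$, and it has \emph{finite type} if $I=F^v$ with $F$ finitely generated. The domain $R$ is \emph{quasi-coherent} if $I^{-1}$ is finitely generated whenever $I$ is, and it is \emph{$v$-coherent} if $I^{-1}$ has finite type whenever $I$ is finitely generated. (The second notion is due to Nour El Abidine; see \cite{fg}.) Restricting to two-generated $I$ gives \emph{finite conductor} and \emph{$v$-finite conductor} domains, respectively. Since $(a,b)^{-1}=(ab)^{-1}(aR\cap bR)$, these last two are conditions on intersections of two principal ideals. Recall also that $R$ is a \emph{Mori domain} if it has the ascending chain condition on integral divisorial ideals. One has the implications
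$$\begin{array}{ccccc}
\text{coherent}&\Rightarrow&\text{quasi-coherent}&\Rightarrow&\text{finite conductor}\\
&&\Downarrow&&\Downarrow\\
\text{Mori}&\Rightarrow&\text{$v$-coherent}&\Rightarrow&\text{$v$-finite conductor}.
\end{array}$$

Glaz \cite{gl1,gl2} raised the question of whether the finite conductor and quasi-coherence properties ascend to $R[X]$, in particular when $R$ is coherent. The corresponding question for $v$-coherence appears in the work of Gabelli, Houston, and Lucas \cite{ghl}. For integrally closed $R$, ascent of $v$-coherence follows from Querr\'e's description of the divisorial ideals of $R[X]$ \cite{q}. The Mori property does not ascend, by a theorem of Roitman \cite{ro}, but Gabelli and Picozza \cite{gp} left open what happens in $t$-dimension one.

Several neighboring problems have been settled recently. The finite conductor property need not pass to group rings of finite groups \cite{j}, a one-dimensional coherent domain need not have Pr\"ufer integral closure \cite{tvn}, and coherence of $R[X]$ does not force coherence in more variables \cite{pc}. The questions above call for a different kind of example, since the failure must be visible in the divisorial ideals of a domain.

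In Section~\ref{s:basic} we prove an ascent theorem for $v$-coherence that contains the integrally closed case (Theorem~\ref{t:ascent}). In Section~\ref{s:zero} we use Auslander's coherent functors to build a zero-dimensional local coherent ring over which a linear polynomial has a very large annihilator. This is lifted to a domain in Section~\ref{s:coherent}, where we obtain our main result, Theorem~\ref{t:main}: there is a one-dimensional local coherent domain $R$, whose integral closure is a discrete valuation ring, such that $R[X]$ is not a $v$-finite conductor domain. Thus $R[X]$ has none of the six properties displayed above. Section~\ref{s:mori} deals with Mori domains. In Theorem~\ref{t:mori} we give, for each $n\ge0$, a one-dimensional local domain $R$ such that $R[X_1,\dots,X_n]$ is Mori while $R[X_1,\dots,X_{n+1}]$ is not a $v$-finite conductor domain; the case $n=0$ answers the question of Gabelli and Picozza. In Section~\ref{s:semi} we show that $v$-coherence ascends for seminormal $t$-potent domains of $t$-dimension one, and that a single maximal ideal that is not $t$-potent can destroy this conclusion.

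\section{Basic results on $v$-coherence}\label{s:basic}

All rings are commutative, and local rings need not be Noetherian. We use $\bX$ for a nonempty set of indeterminates and $c(p)$ for the fractional ideal generated by the coefficients of a polynomial $p$. A nonzero ideal is a \emph{$t$-ideal} if it contains $F^v$ for each of its nonzero finitely generated subideals $F$; every domain is the intersection of its localizations at maximal $t$-ideals. For standard facts on coherent rings we refer to \cite{gl0}. Our first lemma collects some known facts.

\begin{lemma}\label{l:basic} Let $R$ be a domain with quotient field $K$.
\begin{enumerate}
\item A divisorial ideal $E$ has finite type if and only if $F^{-1}E\subseteq R$ for some nonzero finitely generated $F\subseteq E$.
\item $R$ is Mori if and only if each nonzero ideal $I$ has a finite subset $F$ with $(R:F)=(R:I)$. The intersection of two Mori subrings of a field is Mori.
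\item If $\mathfrak a$ is an ideal of $R$ and $p,q\in K[\bX]$ satisfy $pq\in\mathfrak a[\bX]$, then each element of $c(p)c(q)$ is a root of a monic polynomial whose other coefficients lie in $\mathfrak a$.
\item $K[\bX]\cap R[\bX]_{M[\bX]}=R_M[\bX]$ for each prime $M$ of $R$.
\end{enumerate}
\end{lemma}
\begin{proof} The inclusion in (1) says that $E\subseteq F^v$. For (2), see \cite{ba}. The Dedekind--Mertens formula \cite[\S28]{gi} gives $c(p)^{m+1}c(q)=c(p)^mc(pq)$ for some $m$. Statement (3) follows by the determinant trick, and (4) follows by applying the formula over $R_M$ to a denominator $p\notin M[\bX]$.
\end{proof}

\begin{theorem}\label{t:ascent} Let $R$ be a $v$-coherent domain satisfying the following conditions.
\begin{enumerate}
\item For each maximal $t$-ideal $M$, the ideal $MR_M$ is a radical ideal of the integral closure of $R_M$.
\item Each nonzero element of $R$ lies in only finitely many maximal $t$-ideals $M$ for which $R_M$ is not integrally closed.
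\end{enumerate}
Then $R[\bX]$ is $v$-coherent.
\end{theorem}
\begin{proof} Let $J$ be a nonzero finitely generated ideal of $R[\bX]$. After multiplying by an element of $K(\bX)$, we may assume that the generators of $J$ lie in $R[\bX]$ and have no common factor in $K[\bX]$. If $C$ is the ideal generated by their coefficients, then $1\in C^{-1}\subseteq J^{-1}\subseteq K[\bX]$.

Say that a nonzero finitely generated submodule $F$ of $J^{-1}$ \emph{controls} a maximal $t$-ideal $M$ of $R$ if $F^{-1}J^{-1}\subseteq R[\bX]_{M[\bX]}$. This persists when $F$ is enlarged. If $1\in F$ and $F$ controls every $M$, then $F^{-1}J^{-1}\subseteq K[\bX]$, and Lemma~\ref{l:basic}(4) gives $F^{-1}J^{-1}\subseteq\bigcap R_M[\bX]=R[\bX]$. By Lemma~\ref{l:basic}(1), it therefore suffices to find finitely many $F$ such that each $M$ is controlled by one of them.

We shall use the following observation twice. Let $D\supseteq C$ be a finitely generated fractional ideal of $R$, and write $D^{-1}=F_0^v$ with $F_0$ finitely generated. Then $F_0[\bX]\subseteq J^{-1}$, the inverse of $F_0[\bX]$ is $D^v[\bX]$, and $(R_M:D)=D^{-1}R_M$. Hence $F_0[\bX]$ controls every $M$ for which $J^{-1}\subseteq(R_M:D)[\bX]$.

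Taking $D=C$ and using Lemma~\ref{l:basic}(3), we control all $M$ for which $R_M$ is integrally closed. All $M\nsupseteq C$ are controlled by $R[\bX]$. By (2), only finitely many $M$ remain; fix one. If there are $p\in J$ and $q\in J^{-1}$ with $pq\notin M[\bX]$, then $J^{-1}\subseteq p^{-1}R[\bX]\subseteq qR[\bX]_{M[\bX]}$, and $qR[\bX]$ controls $M$. Otherwise, (1) and Lemma~\ref{l:basic}(3) yield $J^{-1}\subseteq(MR_M:C)[\bX]$. Choose $s\in K\setminus R_M$ integral over $R_M$. By (1), $MR_M=(R_M:\{1,s\})$, so that $(MR_M:C)=(R_M:C+sC)$. The observation now applies with $D=C+sC$.
\end{proof}

Both conditions hold trivially when $R$ is integrally closed. We shall see that neither can be omitted: the domains of Theorems~\ref{t:main} and \ref{t:mori} satisfy (2), and the domain of Example~\ref{e:semi} satisfies (1).

\section{The zero-dimensional case}\label{s:zero}

Throughout this section, $k$ is a countable field, $N^*$ is the $k$-dual of $N$, and
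$$\Gamma=k[x,y]/(x^2,y^2).$$
By a \emph{Frobenius algebra} we mean a finite-dimensional local $k$-algebra $B$ with residue field $k$ such that $B^*\cong B$ as $B$-modules. The last condition says that there is a linear form $\lambda$ on $B$ for which $(a,b)\mapsto\lambda(ab)$ is nondegenerate. For example, $\Gamma$ is Frobenius. We write $B\ltimes N$ for the ring $B\oplus N$ in which the module $N$ is an ideal of square zero. If $D$ is any finite-dimensional local $k$-algebra with residue field $k$, then $D\ltimes D^*$ is Frobenius, with $\lambda(d,\delta)=\delta(1)$.

Our ring will be the union of a chain of Frobenius algebras. At each step we fix, once and for all, generators for the relations on one finite list of elements. We must do so without losing the ability to insert arbitrary $\Gamma$-modules at later steps, and functors provide a way to treat all of these modules at once.

In what follows, $W$ and $Q$ denote finite-dimensional $\Gamma$-modules, and a \emph{functor} is a covariant $k$-linear functor from such modules to finite-dimensional vector spaces. A functor is \emph{coherent} if it is the cokernel of a natural transformation $\Hom_\Gamma(Q',-)\to\Hom_\Gamma(Q,-)$. For a functor $T$, put $T^\vee(W)=T(W^*)^*$. The next lemma is standard.

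\begin{lemma}\label{l:functor}
\begin{enumerate}
\item Coherent functors are closed under finite direct sums and under kernels and cokernels of natural transformations.
\item If $T$ is coherent, then there are $Q$ and $c\in T(Q)$ such that, for every $W$, each element of $T(W)$ has the form $T(h)(c)$ with $h\in\Hom_\Gamma(Q,W)$.
\item If $T$ is coherent, then so is $T^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof} Statement (1) is due to Auslander \cite{au}; see also \cite[Theorem 1.1]{ha}. For (2), let $c$ be the image of the identity of $Q$ under a surjection $\Hom_\Gamma(Q,-)\to T$. For (3), note that $\Hom_\Gamma(Q,-)^\vee\cong Q\otimes_\Gamma-$. A presentation of $Q$ exhibits this functor as the cokernel of a map between finite sums of copies of $\Hom_\Gamma(\Gamma,-)$, so it is coherent. Since $T^\vee$ is the kernel of a map $Q\otimes_\Gamma-\to Q'\otimes_\Gamma-$, it is coherent by (1).
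\end{proof}

Let $\varphi$ be a row of length $m$ over a ring $B$, and let $N$ be a $B$-module. We denote the kernel of $\varphi:N^m\to N$ by $Z(\varphi,N)$. It contains the submodule $Z(\varphi,B)N$ generated by the vectors $(z_1w,\dots,z_mw)$ with $z\in Z(\varphi,B)$ and $w\in N$. A \emph{relation pair} over $B$ consists of such a row $\varphi$ and an $m\times l$ matrix $\psi$ over $B$ with $\varphi\psi=0$. We say that $N$ \emph{satisfies} the pair if $Z(\varphi,N)=\psi N^l$. This condition is preserved by direct sums, and for a module over a larger ring it depends only on the underlying $B$-module.

\begin{definition}\label{d:adm} An \emph{admissible triple} $(B,T,\Sigma)$ consists of a Frobenius algebra $B\supseteq\Gamma$, a coherent functor $T$ on which the $k$-algebra $B$ acts by natural transformations, and a set $\Sigma$ of relation pairs over $B$, such that for every $W$:
\begin{enumerate}
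\item the $B$-modules $B$, $T(W)$, and $T(W)^*$ satisfy all pairs in $\Sigma$; and
\item $W$ is isomorphic to a $\Gamma$-direct summand of $T(W)$, where $\Gamma$ acts through $B$.
\end{enumerate}
\end{definition}

For instance, $(\Gamma,T,\emptyset)$ is admissible if $T(W)=W$. By Lemma~\ref{l:functor}(3), if $(B,T,\Sigma)$ is admissible, then so is $(B,T^\vee,\Sigma)$.

\begin{lemma}\label{l:half} Let $(B,T,\Sigma)$ be admissible, let $\varphi$ be a row over $B$, and let $W_0$ be a finite-dimensional $\Gamma$-module. Then there is an admissible triple $(B',T',\Sigma)$ with $B\subseteq B'$ such that:
\begin{enumerate}
\item for every $W$, the $B$-module $T'(W)$ is the direct sum of $T(W)$ and a free module;
\item for every $W$, $Z(\varphi,T'(W))=Z(\varphi,B')T'(W)$; and
\item the inclusion $B\subseteq B'$ splits over $\Gamma$, and $W_0$ is isomorphic to a $\Gamma$-direct summand of $B'$.
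\end{enumerate}
\end{lemma}
\begin{proof} The functor $W\mapsto Z(\varphi,T(W))$ is the kernel of a map $T^m\to T$ and is therefore coherent. Choose $Q$ and $c\in Z(\varphi,T(Q))$ for this functor as in Lemma~\ref{l:functor}(2). We may replace $Q$ by $Q\oplus W_0$, and then $W_0$ is a $\Gamma$-direct summand of the $B$-module $C:=T(Q)$. Set
$$D=B\ltimes C,\qquad B'=D\ltimes D^*,\qquad T'(W)=\bigl(B\otimes_k\Hom_\Gamma(Q,W)\bigr)\oplus T(W).$$
Then $B'$ is Frobenius and $T'$ is coherent. Let $B$ act on the first summand of $T'(W)$ through the left factor, so that (1) holds, and let $\gamma\in C$ act by
$$\gamma\cdot(b\otimes h,\,w)=\bigl(0,\ b\,T(h)(\gamma)\bigr).$$
This rule is $B$-bilinear because $T(h)$ is $B$-linear, it is natural in $W$, and the composite of any two such operators is zero. Thus $D$ acts on $T'$, and we let $B'$ act through the projection $B'\to D$.

As a $B$-module, $B'=B\oplus C\oplus B^*\oplus C^*$, which gives (3). Since $B^*\cong B$, each of $B'$, $T'(W)$, and $T'(W)^*$ is a direct sum of copies of $B$, values of $T$, and duals of values of $T$. Hence each satisfies $\Sigma$. Together with (1), this shows that $(B',T',\Sigma)$ is admissible.

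It remains to prove (2). On the free summand of $T'(W)$, the kernel of $\varphi$ is generated by $Z(\varphi,B)$. An element of $Z(\varphi,T(W))$ has the form $T(h)(c)=c\cdot(1\otimes h,0)$, computed coordinatewise, and $c\in C^m$ belongs to $Z(\varphi,B')$.
\end{proof}

Lemma~\ref{l:half}(2) says nothing about the dual modules $T'(W)^*$. A second application takes care of them.

\begin{lemma}\label{l:step} With the hypotheses of Lemma~\ref{l:half}, there is an admissible triple $(B'',T'',\Sigma\cup\{(\varphi,\psi)\})$, for some matrix $\psi$ over $B''\supseteq B$, such that $B\subseteq B''$ splits over $\Gamma$ and $W_0$ is isomorphic to a $\Gamma$-direct summand of $B''$.
\end{lemma}
\begin{proof} Let $(B',T',\Sigma)$ be given by Lemma~\ref{l:half}. Apply that lemma to $(B',(T')^\vee,\Sigma)$, with the same $\varphi$ and $W_0$, to obtain $(B'',T'',\Sigma)$. Let the columns of $\psi$ generate $Z(\varphi,B'')$. Then $B''$ satisfies $(\varphi,\psi)$, and so does $T''(W)$, by Lemma~\ref{l:half}(2).

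Now put $N=T''(W)^*$. By Lemma~\ref{l:half}(1) and the isomorphism $(B')^*\cong B'$, the $B'$-module $N$ is the direct sum of $T'(W^*)$ and a free module. The first application therefore gives $Z(\varphi,N)=Z(\varphi,B')N$. Since $Z(\varphi,B')\subseteq Z(\varphi,B'')$, it follows that $N$ satisfies $(\varphi,\psi)$. The remaining assertions follow from Lemma~\ref{l:half}(3).
\end{proof}

\begin{theorem}\label{t:zero} There is a countable zero-dimensional local coherent $k$-algebra $A\supseteq\Gamma$, with residue field $k$, such that $f=x+yX\in A[X]$ has the following property. For each finite set $F\subseteq A[X]$ with $fF=0$, there are $h\in A$ and $g\in A[X]$ with
$$hF=0,\qquad fg=0,\qquad hg\ne0.$$
\end{theorem}
\begin{proof} For $d\ge1$, let $W_d$ be the Kronecker module with basis $u_0,\dots,u_d,u_1',\dots,u_d'$, where
$$xu_i=u_i',\qquad yu_{i-1}=-u_i'\qquad(1\le i\le d),$$
and all other products of $x$ or $y$ with a basis element are zero. If $w=\sum c_iu_i+\sum c_i'u_i'\in W_d[X]$, with $c_i,c_i'\in k[X]$, then $fw=\sum_{i=1}^d(c_i-Xc_{i-1})u_i'$. Hence
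\begin{equation}\label{eq:chain}
fw=0\quad\text{if and only if}\quad c_i=X^ic_0\text{ for }0\le i\le d.
\end{equation}

We construct admissible triples $(B_d,T_d,\Sigma_d)$, beginning with $B_0=\Gamma$, $T_0(W)=W$, and $\Sigma_0=\emptyset$. Fix a map $d\mapsto(n(d),j(d))$ from the positive integers onto the pairs of nonnegative integers, with $n(d)<d$. As soon as the countable ring $B_n$ has been constructed, list the rows over it as $\varphi_{n,0},\varphi_{n,1},\dots$. The $d$th triple is obtained from its predecessor by Lemma~\ref{l:step}, using the row $\varphi_{n(d),j(d)}$ and the module $W_d$.

The ring $A=\bigcup B_d$ is countable and local, with nil maximal ideal and residue field $k$. Each row $\varphi$ over $A$ belongs to a pair $(\varphi,\psi)$ that is satisfied by $B_d$ for all large $d$, and hence by $A$. Thus $Z(\varphi,A)$ is finitely generated, and $A$ is coherent.

Let $F$ be as in the statement, and choose $d$ greater than the degree of every element of $F$. Since all the inclusions $B_n\subseteq B_{n+1}$ split over $\Gamma$, we may regard $W_d$ as a submodule of $B_d$ for which there is a $\Gamma$-linear retraction $\rho:A\to W_d$. Let $\theta(a)\in k$ be the coefficient of $u_0$ in $\rho(a)$, and extend $\rho$ and $\theta$ to polynomials coefficientwise. For $a\in A$ and $p\in F$, the polynomial $\rho(ap)$ is killed by $f$ and has degree less than $d$. By \eqref{eq:chain}, $\theta(ap)=0$.

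Choose $n\ge d$ with $F\subseteq B_n[X]$, and let $\lambda$ be a nondegenerate form on $B_n$. There is an $h\in B_n$ with $\theta(a)=\lambda(ha)$ for all $a\in B_n$. If $b$ is a coefficient of an element of $F$, then $\lambda(hbB_n)=0$, and so $hb=0$. Thus $hF=0$. Finally, $g=\sum_{i=0}^du_iX^i$ satisfies $fg=0$ by \eqref{eq:chain}, and $hg\ne0$ because $\lambda(hu_0)=1$.
\end{proof}

\section{Coherent domains}\label{s:coherent}

To pass from $A$ to a domain, we intersect a field with a nonreduced ring of power series. Devices of this kind are familiar from the construction of Noetherian domains with prescribed completion; compare \cite{le}.

\begin{lemma}\label{l:lift} Let $k$ be a field, and let $A$ be a countable zero-dimensional local $k$-algebra with residue field $k$. Then there are a one-dimensional local domain $R\supseteq k$ and a nonzero element $\pi\in R$ such that:
\begin{enumerate}
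\item $R/\pi^nR\cong A[Z]/(Z^n)$ for each $n\ge1$;
\item the integral closure of $R$ is a discrete valuation ring; and
\item if $A$ is coherent, then so is $R$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $N=\{a_1,a_2,\dots\}$ be the maximal ideal of $A$, let $\pi$ be an indeterminate, and set
$$\Lambda=A\otimes_kk[[\pi]]\ \subseteq\ \Omega=\Lambda[1/\pi]=A\otimes_kk((\pi)).$$
The ring $\Omega$ is local, with nil maximal ideal $N\Omega$ and residue field $k((\pi))$. As $k$ is countable, we may choose $\tau_1,\tau_2,\ldots\in\pi k[[\pi]]$ algebraically independent over $k(\pi)$. A nonzero polynomial over $k$ in $\pi$ and the elements $a_i+\tau_i$ has nonzero residue and is therefore a unit of $\Omega$. Hence these elements generate a subfield $K\supseteq k$ of $\Omega$. Put $R=K\cap\Lambda$.

We have $R[1/\pi]=K$ and $R\cap\pi^n\Lambda=\pi^nR$. Since $a_i+\tau_i\in R$, we also have $\Lambda=R+\pi\Lambda$, and so $\Lambda=R+\pi^n\Lambda$ for all $n$. Thus $R/\pi^nR=\Lambda/\pi^n\Lambda$, which is (1). Every nonzero prime of $R$ contains $\pi$, and $R/\pi R\cong A$ has exactly one prime. Therefore $R$ is local and one-dimensional.

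For (2), let $V$ be the set of elements of $K$ with residue in $k[[\pi]]$. This is a discrete valuation ring of $K$ containing $R$. Write $z\in V$ as $z_0+\eta$, with $z_0\in k[[\pi]]$ and $\eta^e=0$. Choose $m\geq 0$ with $\pi^m\eta^j\in\Lambda$ for all $j<e$, and choose $p\in k[\pi]$ with $z_0-p\in\pi^mk[[\pi]]$. By the binomial theorem, $(z-p)^e\in K\cap\Lambda=R$. Hence $V$ is integral over $R$.

Now assume that $A$ is coherent. Then $R/\pi^nR$, being a finite free $A$-algebra, is coherent. A nonzero finitely generated ideal $I$ of $R$ contains some $\pi^n$. The module $I/\pi^nR$ is finitely presented over $R/\pi^nR$ and hence over $R$. Since $\pi^nR$ is free, $I$ is finitely presented.
\end{proof}

\begin{theorem}\label{t:main} For each countable field $k$, there is a one-dimensional local coherent domain $(R,M)$, with residue field $k$ and with a discrete valuation ring as its integral closure, such that $R[X]$ is not a $v$-finite conductor domain. In fact, if $S$ is a multiplicative subset of $R[\bX]$ disjoint from $M[\bX]$, then $R[\bX]_S$ is not a $v$-finite conductor domain.
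\end{theorem}
\begin{proof} Apply Lemma~\ref{l:lift} to the ring $A$ of Theorem~\ref{t:zero}, and identify $R/\pi R$ with $A$. Fix $X\in\bX$, lift $f$ to $\tilde f\in R[X]$, and put $D=R[\bX]_S$. Let
$$I=\{p\in R[\bX]\mid p\tilde f\in\pi R[\bX]\}.$$
Then $E:=ID$ is the inverse of the two-generated fractional ideal $D+(\tilde f/\pi)D$.

Suppose that $E$ has finite type. By Lemma~\ref{l:basic}(1), there is a finite set $F\subseteq I$ with $(D:F)E\subseteq D$. Reduce the elements of $F$ modulo $\pi$ and take their coefficients with respect to the variables other than $X$. This produces a finite subset of $A[X]$ killed by $f$. Let $h$ and $g$ be given by Theorem~\ref{t:zero} for this set, and lift them to $\tilde h\in R$ and $\tilde g\in R[X]$. Then $\tilde h/\pi\in(D:F)$ and $\tilde g\in E$, so that $\tilde h\tilde g\in\pi D$. Hence $hg$ is killed by the image in $A[\bX]$ of an element of $S$. That image has a unit coefficient and so, by McCoy's theorem, is not a zero divisor. This contradicts $hg\ne0$.
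\end{proof}

\begin{corollary}\label{c:main} A polynomial ring over a coherent domain need not be $v$-coherent, quasi-coherent, or a finite conductor domain. The same is true of the Nagata ring $R(X)$. \qed
\end{corollary}

\begin{remark} In the domain $R$ just constructed, every nonzero finitely generated ideal $I$ is divisorial. Indeed, let $\pi^n\in I$ and $r\in R\setminus I$. The ring $R/\pi^nR$ is the union of the Frobenius algebras $B_d[Z]/(Z^n)$, and in a Frobenius algebra every ideal is its own double annihilator. Hence there is an $s\in R$ with $sI\subseteq\pi^nR$ and $sr\notin\pi^nR$, and so $r\notin I^v$.
\end{remark}

\section{Mori domains}\label{s:mori}

Roitman \cite{ro} proved that a field $k$ is contained in a Mori domain with non-Mori polynomial ring if and only if $k$ is countable. For the chain condition on annihilators there are related examples of Kerr \cite{ke}, and Ced\'o and Herbera \cite{ch} showed that this chain condition can first fail at any prescribed number of variables. From these papers we take the idea of exploiting countability in a generic construction. Here the resulting domain is one-dimensional, and its polynomial ring loses even the $v$-finite conductor property.

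Fix a countable field $k$ and an integer $n\ge0$, and put $r=n+1$. List the nonzero forms of positive degree in $k[Y_0,\dots,Y_r]$ as $q_3,q_4,\dots$. For $i\ge3$, let $p_i=(q_3\cdots q_i)^2$, and let $2\delta_i$ be its degree. Also, set $p_1=p_2=0$ and $\delta_1=\delta_2=1$. For $i\ge1$, consider the generic forms
$$g_i=\sum_\mu y_{i,\mu}\,\mu,\qquad h_i=\sum_\mu z_{i,\mu}\,\mu,$$
where $\mu$ runs through the monomials of degree $\delta_i$ in $Y_0,\dots,Y_r$. Let $P$ be the polynomial ring over $k$ in all the $y_{i,\mu}$ and $z_{i,\mu}$, and let $L$ be its quotient field. We give the $y$'s bidegree $(1,0)$ and the $z$'s bidegree $(0,1)$, and we denote their respective linear spans by $G$ and $H$.

A linear functional $\ell$ on the forms of degree $\delta_i+\delta_j$ gives an element
$$\ell(g_ih_j)=\sum_{\mu,\mu'}\ell(\mu\mu')\,y_{i,\mu}z_{j,\mu'}$$
of $P$, and this element determines $\ell$. For $i\ne j$, let $U_{ij}$ be the space of all these elements. Let $U_{ii}$ be the space of those $\ell(g_ih_i)$ for which $\ell(p_i)=0$. Finally, put $U=\bigoplus_{i,j}U_{ij}\subseteq L$. Note that $U$ is unchanged when the $y$'s and $z$'s are interchanged.

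For an extension field $k'$ of $k$, we write $P',G',H',U'$ for the results of extending scalars and $L'$ for the quotient field of $P'$. For $\lambda\in\mathbb P^r(k')$, let $G(\lambda)$ and $H(\lambda)$ be the $k'$-spans of the $g_i(\lambda)$ and the $h_i(\lambda)$, respectively. Taking $\ell$ to be evaluation at $\lambda$, we see that
\begin{equation}\label{eq:point}
g_i(\lambda)H(\lambda)\subseteq U'\quad\text{whenever }p_i(\lambda)=0.
\end{equation}

\begin{lemma}\label{l:rank} Let $g\in G'$ and $h\in H'$ be nonzero, with $gh\in U'$. Then $g\in G(\lambda)$ and $h\in H(\lambda)$ for some $\lambda\in\mathbb P^r(k')$. Each of these two conditions determines $\lambda$.
\end{lemma}
\begin{proof} A nonzero multiple of $g_i(\lambda)$ or of $h_i(\lambda)$ determines $\lambda$, and this gives the last statement. Since $U'=\bigoplus U'_{ij}$, it also reduces the first statement to the case $g=\sum a(\mu)y_{i,\mu}$ and $h=\sum b(\mu')z_{j,\mu'}$, with $i$ and $j$ fixed. Here $a$ and $b$ are nonzero functionals, and $a(\mu)b(\mu')=\ell(\mu\mu')$ for some $\ell$.

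Choose a monomial $Y_s\mu_0$ with $b(Y_s\mu_0)\ne0$, and set $\lambda_l=b(Y_l\mu_0)/b(Y_s\mu_0)$ for $0\le l\le r$. For a monomial $\mu$ of degree $\delta_i-1$, we have $a(Y_l\mu)b(Y_s\mu_0)=a(Y_s\mu)b(Y_l\mu_0)$, that is, $a(Y_l\mu)=\lambda_la(Y_s\mu)$. Hence $a$ is evaluation at $\lambda$ multiplied by the nonzero scalar $a(Y_s^{\delta_i})$. For a monomial $\mu'$ of degree $\delta_j-1$, the equation
$$a(Y_s^{\delta_i})\,b(Y_l\mu')=a(Y_lY_s^{\delta_i-1})\,b(Y_s\mu')$$
now gives $b(Y_l\mu')=\lambda_lb(Y_s\mu')$. Thus $b$ is also a multiple of evaluation at $\lambda$.
\end{proof}

\begin{lemma}\label{l:dcc} Assume that $k'$ has transcendence degree at most $n$ over $k$. Then each subset $E$ of $L'$ has a finite subset $F$ with $(U':F)=(U':E)$, the colons being taken in $L'$.
\end{lemma}
\begin{proof} This is clear if $E$ spans a $k'$-space of dimension at most one. If $(U':F)$ is finite-dimensional for some finite $F\subseteq E$, we need only choose $F$ so as to minimize the dimension. We therefore assume that $E$ contains linearly independent elements $a,b$ and that $(U':F)$ is infinite-dimensional for all finite $F\subseteq E$.

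After multiplying $E$ by a nonzero element of $L'$, we may assume that $a$ and $b$ are relatively prime elements of $P'$. Then $(U':\{a,b\})\subseteq P'$. If $w$ is a nonzero element of this space, then $wa$ and $wb$ have bidegree $(1,1)$. Hence $w,a,b$ are bihomogeneous, and $a,b$ have the same bidegree. This bidegree is not $(0,0)$, since $a,b$ are independent, and it is not $(1,1)$, since $(U':\{a,b\})\nsubseteq k'$. By symmetry, we may assume that $a,b\in H'$. Lemma~\ref{l:rank} then gives $(U':\{a,b\})\subseteq G(\lambda)$, where $\lambda$ is the point determined by $a$.

Let $s$ be a nonzero element of $E$. Two independent elements of $(U':\{a,b,s\})$ are relatively prime linear forms, so $s\in P'$. It follows that $s\in H'$ and, by Lemma~\ref{l:rank}, that $s\in H(\lambda)$. Thus $E\subseteq H(\lambda)$.

The $n+1$ affine coordinates of $\lambda$ are algebraically dependent over $k$. Hence some $q_j$ vanishes at $\lambda$, and $p_i(\lambda)=0$ for all $i\ge j$. By \eqref{eq:point}, $(U':E)$ has finite codimension in $G(\lambda)$ and therefore in $(U':\{a,b\})$. We obtain $F$ by adjoining finitely many elements of $E$ to $\{a,b\}$.
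\end{proof}

\begin{theorem}\label{t:mori} With the notation above, let $\pi$ be an indeterminate, and set
$$R=k+\pi U+\pi^2L[[\pi]].$$
Then $R$ is a one-dimensional local domain, and:
\begin{enumerate}
\item $R[X_1,\dots,X_m]$ is a Mori domain for $0\le m\le n$;
\item $R[X_1,\dots,X_{n+1}]$ is not a $v$-finite conductor domain.
\end{enumerate}
\end{theorem}
\begin{proof} Put $V=L[[\pi]]$ and $K=L((\pi))$. An element of $R$ with nonzero constant term is a unit of $R$. If $a\in R$ is nonzero and $b\in R$ has zero constant term, then $b^j/a\in\pi^2V\subseteq R$ for large $j$. Hence $R$ is local and one-dimensional.

(1) Let $k'=k(X_1,\dots,X_m)$, $L_1=L\otimes_kk'\subseteq L'$, and $V_1=V\otimes_kk'$. The ring $V_1$ is a localization of $V[X_1,\dots,X_m]$ and so is a Noetherian factorial domain. Put
$$R_1=R\otimes_kk'=k'+\pi U'+\pi^2V_1.$$
Since $(K/R)\otimes_kk[X_1,\dots,X_m]$ embeds in $(K/R)\otimes_kk'$, we have $R[X_1,\dots,X_m]=K[X_1,\dots,X_m]\cap R_1$. By Lemma~\ref{l:basic}(2), it is enough to show that $R_1$ is Mori.

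Let $I$ be a nonzero ideal of $R_1$. Dividing by a greatest common divisor in $V_1$, we replace $I$ by an $R_1$-submodule of $V_1$ containing a finite set $F_0$ whose elements have no common factor. Denote the reduction $V_1\to V_1/\pi V_1=L_1$ by a bar. For any set $F$ with $F_0\subseteq F\subseteq I$, we have $(R_1:F)\subseteq V_1$ and
$$(R_1:F)\cap\pi V_1=\pi\bigl(L_1\cap(U':\bar F)\bigr)+\pi^2V_1.$$
By Lemma~\ref{l:dcc}, there is a finite such $F$ with $(R_1:F)\cap\pi V_1\subseteq(R_1:I)$. Some $s\in F_0$ has $\bar s\ne0$, and $\bar w\bar s\in k'$ for all $w\in(R_1:F)$. Hence $(R_1:I)$ has $k'$-codimension at most one in $(R_1:F)$. After adjoining at most one more element of $I$ to $F$, we have $(R_1:F)=(R_1:I)$, as required.

(2) Set $Y_0=1$ in the forms $g_i,h_i$, write $\mathbf Y$ for $Y_1,\dots,Y_r$, and put $D=R[\mathbf Y]$. The coefficients of $g_ih_j$ span the space of all $\ell(g_ih_j)$. Therefore
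\begin{equation}\label{eq:prod}
g_ih_j\in U[\mathbf Y]\quad\text{if and only if}\quad i\ne j\text{ or }i=j\le2.
\end{equation}
Consider the fractional ideal $J=h_1D+h_2D$. We claim that
\begin{equation}\label{eq:inverse}
J^{-1}=\pi\sum_{i\ge1}k[\mathbf Y]g_i+\pi^2V[\mathbf Y].
\end{equation}
The right side lies in the left by \eqref{eq:prod}. For the converse, note that $h_1$ and $h_2$ are nonassociate primes in both $V[\mathbf Y]$ and $P[\mathbf Y]$. An element $w$ of $J^{-1}$ thus lies in $V[\mathbf Y]$, say $w\equiv w_0+\pi w_1\pmod{\pi^2}$ with $w_0,w_1\in L[\mathbf Y]$. Since $w_0h_1,w_0h_2\in k[\mathbf Y]$ and $h_1/h_2\notin k(\mathbf Y)$, we have $w_0=0$. Then $w_1h_1,w_1h_2\in U[\mathbf Y]$, so that $w_1$ lies in $P[\mathbf Y]$ and hence in $G[\mathbf Y]$. Apply Lemma~\ref{l:rank} with $k'=k(\mathbf Y)$. The point determined by $h_1$ is $(1:Y_1:\dots:Y_r)$, and so $w_1=\sum c_ig_i$ with $c_i\in k(\mathbf Y)$. Each $c_i$ lies in $k[\mathbf Y]$, since it is the coefficient in $w_1$ of $y_{i,\mu}$ for $\mu=Y_0^{\delta_i}$. This proves the claim.

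Let $F\subseteq J^{-1}$ be nonzero and finitely generated, and choose $i\ge3$ such that $g_i$ does not occur when the generators of $F$ are written as in \eqref{eq:inverse}. By \eqref{eq:prod}, $h_i\in F^{-1}$, while $h_i\cdot\pi g_i\notin D$. Lemma~\ref{l:basic}(1) shows that $J^{-1}$ does not have finite type.
\end{proof}

A domain has \emph{$t$-dimension one} if all of its maximal $t$-ideals have height one. The case $n=0$ of the theorem therefore settles the question left open in \cite{gp}:

\begin{corollary}\label{c:mori} There is a Mori domain $R$ of $t$-dimension one for which $R[X]$ is not Mori and is not even $v$-coherent. \qed
\end{corollary}

\section{Seminormal domains}\label{s:semi}

A domain $R$ with quotient field $K$ is \emph{seminormal} if it contains each $z\in K$ for which $z^j\in R$ for all large $j$. One might hope that this weakening of integral closedness still suffices for the ascent of $v$-coherence. In $t$-dimension one it does, under a finiteness assumption. Following \cite{hz}, call a maximal $t$-ideal \emph{$t$-potent} if it contains a finitely generated ideal lying in no other maximal $t$-ideal, and call $R$ \emph{$t$-potent} if all of its maximal $t$-ideals are.

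\begin{theorem}\label{t:semi} Let $R$ be a seminormal $t$-potent domain of $t$-dimension one. If $R$ is $v$-coherent, then so is $R[\bX]$.
\end{theorem}
\begin{proof} In a $t$-potent domain of $t$-dimension one, each nonzero element lies in only finitely many maximal $t$-ideals (\cite[Corollary 1.7]{acz}; see also \cite[Theorem 5.3]{hz}). This gives condition (2) of Theorem~\ref{t:ascent}.

Since seminormality localizes, in checking condition (1) we may assume that $(R,M)$ is local and one-dimensional. Let $z$ belong to the Jacobson radical of the integral closure of $R$. By lying over, $z$ belongs to every nonzero prime of $R[z]$. Hence some power of $z$ lies in the nonzero ideal $(R:R[z])$ of $R[z]$, and $z^j\in R$ for all large $j$. Thus $z\in R$, and so $z\in M$. It follows that $M$ is equal to this Jacobson radical.
\end{proof}

In particular, a one-dimensional local counterexample, such as those of Theorems~\ref{t:main} and \ref{t:mori}, can never be seminormal. Our last example shows that potency is needed in Theorem~\ref{t:semi}.

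\begin{example}\label{e:semi} Let $k$ be a field having monic irreducible polynomials $p_1,p_2,\dots$ with $2\le\deg p_1<\deg p_2<\cdots$. Then there is a one-dimensional seminormal $v$-coherent domain $R\supseteq k$, all but one of whose maximal ideals are $t$-potent, such that $R[X]$ is not a $v$-finite conductor domain.
\end{example}
\begin{proof} Let $K=k(\alpha,\pi)$, where $\alpha$ and $\pi$ are indeterminates, and let $\nu_\infty$ be the $\pi$-adic valuation of $K$, with residue field $k(\alpha)$. Fix $\tau\in\pi k[[\pi]]$ transcendental over $k(\pi)$. For $d\ge1$, choose a root $\alpha_d$ of $p_d$, and embed $K$ in $k(\alpha_d)((\pi))$ by $\alpha\mapsto\alpha_d+\tau$. This induces a discrete valuation $\nu_d$ with uniformizer $\pi$ and residue field $k(\alpha_d)$. For $1\le d\le\infty$, let $V_d$ be the ring of $\nu_d$, and set
$$R_d=k+\pi V_d,\qquad R=\bigcap_{1\le d\le\infty}R_d,\qquad M_d=R\cap\pi V_d.$$
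Each $R_d$ is a one-dimensional seminormal local domain, and $\alpha\in V_d\setminus R_d$.

Write a nonzero $z\in K$ as $\pi^ma(\alpha,\pi)/b(\alpha,\pi)$, where $a,b$ are polynomials not divisible by $\pi$. For large $d$, the element $\alpha_d$ is not a root of any nonzero $k$-linear combination of $a(X,0)$ and $b(X,0)$. Consequently, for all large $d$ (depending on $z$),
\begin{equation}\label{eq:limit}
\nu_d(z)=\nu_\infty(z),\qquad\text{and}\qquad z\in R_d\iff z\in R_\infty.
\end{equation}

We first determine the localizations of $R$. For $d<\infty$ and $j\ge1$, put
$$\varepsilon_{d,j}=\bigl(1+(p_d(\alpha)^2/\pi)^j\bigr)^{-1}.$$
Then $\nu_d(1-\varepsilon_{d,j})\ge j$ and $\nu_e(\varepsilon_{d,j})=j$ for all $e\ne d$. In particular, $\varepsilon_{d,j}\in R$. If $z\in R_d$, then the values $\nu_e(z)$ are bounded below by \eqref{eq:limit}, so $\varepsilon_{d,j}z\in R$ for large $j$. If $z\in R_\infty$, then the set $\Delta$ of those $e$ with $z\notin R_e$ is finite, and $z\prod_{e\in\Delta}(1-\varepsilon_{e,j})\in R$ for large $j$. Hence $R_{M_d}=R_d$ for all $d\le\infty$.

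Suppose that an ideal of $R$ contains an element $z_d\notin M_d$ for each $d\le\infty$. It then contains $z_\infty+\sum\varepsilon_{d,1}z_d$, the sum being over the finitely many $d$ with $z_\infty\in M_d$. This element is a unit in every $R_d$ and hence in $R$. Thus the $M_d$ are all the maximal ideals of $R$, and $R$ is one-dimensional and seminormal. The $M_d$, having height one, are $t$-ideals. For $d<\infty$, the element $1-\varepsilon_{d,1}$ lies in $M_d$ alone, so $M_d$ is $t$-potent.

Next we show that $R$ is $v$-coherent. Let $I=(z_1,\dots,z_l)$, with each $z_i\ne0$. For each $d\le\infty$ we define a finite set $E_d\subseteq(R_d:I)$ such that
\begin{equation}\label{eq:local}
(R_d:E_d)(R_d:I)\subseteq R_d.
\end{equation}
If $IR_d$ is principal, then it equals $z_iR_d$ for some $i$, and we take $E_d=\{z_i^{-1}\}$. Otherwise $I(R_d:I)\subseteq\pi V_d$, so that $(R_d:I)=\pi^mV_d$ with $m=1-\min_i\nu_d(z_i)$. In this case we take $E_d=\{\pi^m,\pi^m\alpha\}$, and \eqref{eq:local} holds because $(R_d:\{1,\alpha\})=\pi V_d$. Choose $s_d\in R\setminus M_d$ with $s_dE_d\subseteq I^{-1}$. Applying \eqref{eq:limit} to the $z_i$, the $z_i/z_j$, and $s_\infty$, we see that we may take $E_d=E_\infty$ and $s_d=s_\infty$ for all large $d$. The submodule $F$ of $I^{-1}$ generated by all the $s_dE_d$ is then finitely generated, and $F^{-1}I^{-1}\subseteq\bigcap R_d=R$ by \eqref{eq:local}. Hence $I^{-1}$ has finite type.

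Finally, let $J$ be the fractional ideal of $R[X]$ generated by $\pi$ and $X-\alpha$. Let $w\in J^{-1}$ and $d<\infty$. Then $w\in K[X]$ and $(X-\alpha)w\in R_d[X]$, so $w\in V_d[X]$. The reduction $(X-\alpha_d)\bar w$ modulo $\pi$ lies in $k[X]$ and is therefore divisible by $p_d$. Hence, if $\deg w+1<\deg p_d$, then $w\in\pi V_d[X]\subseteq R_d[X]$. Given a nonzero finitely generated $F\subseteq J^{-1}$, we can thus find $d<\infty$ with $F\subseteq R_d[X]$, and then $F^{-1}$ contains some $s\in R\setminus M_d$. On the other hand, the polynomial
$$w_0=\frac{p_d(X)-p_d(\alpha)}{X-\alpha}$$
satisfies $w_0J\subseteq R_d[X]$, so $s'w_0\in J^{-1}$ for some $s'\in R\setminus M_d$. One coefficient of $w_0$ lies in $\alpha+k$ and hence outside $R_d$. Therefore $ss'w_0\notin R[X]$, and $J^{-1}$ does not have finite type by Lemma~\ref{l:basic}(1).
\end{proof}

We end with two comments. In Example~\ref{e:semi} one may take $k=\mathbb C(u)$, with $u$ an indeterminate. Thus the presence of an uncountable subfield, which by \cite{ro} guarantees ascent of the Mori property, does not guarantee ascent of $v$-coherence. Second, our coherent example is not seminormal, and we do not know whether $R[X]$ must be $v$-coherent when $R$ is both coherent and seminormal.

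\end{document}
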